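\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{problem}[lemma]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\BE}{\mathbf{E}}
\newcommand{\BP}{\mathbf{P}}
\newcommand{\BN}{\mathbf{N}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\dup}{\overline{\mathfrak{d}}}
\newcommand{\dlo}{\underline{\mathfrak{d}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

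\title{The spectral dimension of Liouville Brownian motion in dimension $d>2$:\\
thick points and the supercritical phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
For $d>2$, we determine the short-time exponent of the on-diagonal heat kernel of the Liouville Brownian motion associated with the whole-space log-correlated Gaussian field. In the subcritical phase $Q>\sqrt{2d}$, the kernel is continuous, and we give a formula for the exponent which holds at all points simultaneously. Bertacco and Gwynne conjectured that the spectral dimension equals $2+2(d-2)/(\alpha(Q-\beta))$ at every $\beta$-thick point, where $\alpha=Q-\sqrt{Q^2-4}$. We prove this for the lower spectral dimension. We disprove it for the upper spectral dimension, which is the quantity that their definition measures. For $|\beta|<\sqrt{2d}$, the latter takes a whole interval of values on the $\beta$-thick points, and we compute the Hausdorff dimension of each level set. Finally, we treat a logarithmic singularity of strength $\beta<Q$ for every $Q>2$. The above formula holds there as a true limit when $\beta$ is below an explicit threshold $\beta_c(Q)$, and the heat kernel is infinite at the singularity when $\beta\ge\beta_c(Q)$.
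\end{abstract}

\tableofcontents

\section{Introduction}
Liouville Brownian motion (LBM) is the natural diffusion in the geometry obtained by exponentiating a log-correlated Gaussian field (LGF). It was constructed in the plane in \cite{Ber,GRV}, where its spectral dimension is $2$ \cite{RV,AK}. Versions in higher dimensions were introduced by Dello Schiavo, Herry, Kopfer and Sturm \cite{DHKS} and by Bertacco and Gwynne \cite{BG}. We work in the setting of \cite{BG}.

Let $d>2$. Let $\bh$ be the LGF on $\R^d$ with covariance $-\log|x-y|$, normalised to have mean zero on the unit sphere, and let $\bh_r(x)$ be its average over $\partial B(x,r)$. For $Q>2$, set
\begin{equation}\label{eq:alpha}
\alpha=Q-\sqrt{Q^2-4}\in(0,2),\qquad\text{so that}\qquad \alpha Q=2+\alpha^2/2 .
\end{equation}
The LBM is the time change of Brownian motion by the Gaussian multiplicative chaos (GMC) measure $\mu=\lim_{r\to0}r^{\alpha^2/2}e^{\alpha\bh_r(x)}dx$. The cases $Q>\sqrt{2d}$, $Q=\sqrt{2d}$ and $Q<\sqrt{2d}$ are called subcritical, critical and supercritical.

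Bertacco and Gwynne \cite[Section~2.2]{BG} proved that, for $Q>\sqrt{2d}$ and a fixed $\beta<Q$, the LBM associated with $\bh-\beta\log|\cdot|$ has spectral dimension
\begin{equation}\label{eq:s}
\s(\beta)=2+\frac{2(d-2)}{\alpha(Q-\beta)}
\end{equation}
at the origin. Since no regularity of the heat kernel was available to them, they defined the spectral dimension through an integral transform in time. In the last remark of that section, they conjectured that almost surely the LBM associated with $\bh$ has spectral dimension $\s(\beta)$ at every $\beta$-thick point, for all $\beta\in[0,\sqrt{2d}]$.

In this paper, we settle the conjecture and extend their theorem to the whole range $Q>2$. Theorem~\ref{th:kernel} describes the subcritical heat kernel at every point. Theorem~\ref{th:thick} shows that the conjecture is false as stated for every $\beta\in[0,\sqrt{2d})$, that it becomes true if the spectral dimension is defined as a lower limit, and by how much it fails. Theorem~\ref{th:origin} turns the result of \cite{BG} into a true limit and identifies exactly the pairs $(Q,\beta)$ for which it holds.

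\section{Main results}
Write $\mu^\beta(dy)=|y|^{-\alpha\beta}\mu(dy)$ for the GMC measure of $\bh-\beta\log|\cdot|$. Let $\pi$ be either $\mu$ or $\mu^\beta$, and let $(P_t)$ be the semigroup of the corresponding LBM. We define the heat kernel on the diagonal by
\begin{equation}\label{eq:defp}
\p_t(x,x)=\sup\bigl\{(P_{t/2}f(x))^2 : f\in C_c(\R^d),\ \|f\|_{L^2(\pi)}\le1\bigr\}\in[0,\infty].
\end{equation}
This is the squared $L^2(\pi)$ norm of the density of $P_{t/2}(x,\cdot)$, and it is infinite if there is no such density in $L^2(\pi)$. It agrees with the diagonal value of the continuous heat kernel of Theorem~\ref{th:kernel}. The \emph{lower} and \emph{upper spectral dimensions} at $x$ are
\[
\dlo(x)=\liminf_{t\to0}\frac{2\log\p_t(x,x)}{|\log t|},\qquad
\dup(x)=\limsup_{t\to0}\frac{2\log\p_t(x,x)}{|\log t|}.
\]
The spectral dimension in the sense of \cite{BG} is $\dup(x)$; see Remark~\ref{rem:BG}.

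\subsection{The heat kernel at an arbitrary point}
A ball $B(y,r)$ typically holds the LBM for a time of about $r^{\alpha Q}e^{\alpha\bh_r(y)}$. The Brownian loops rooted at $x$ which visit this ball have mass about $(r/(r+|x-y|)^2)^{d-2}$. This suggests looking at
\begin{equation}\label{eq:R}
R_t(x)=\sup\Bigl\{\frac{r}{(r+|x-y|)^2} : r\in(0,1],\ |x-y|\le1,\ r^{\alpha Q}e^{\alpha\bh_r(y)}\ge t\Bigr\}.
\end{equation}

\begin{theoremA}[The heat kernel at every point]\label{th:kernel}
Let $d>2$ and $Q>\sqrt{2d}$. The following hold almost surely.
\begin{enumerate}[(i)]
\item The LBM has a transition density $\p_t(x,y)$ with respect to $\mu$ which is locally H\"older continuous on $(0,\infty)\times\R^d\times\R^d$. The same is true for $\mu^\beta$, for any fixed $\beta<Q$.
\item Let $\pi=\mu$. For every bounded $K\subset\R^d$ and $\eps\in(0,1)$, there is $t_0>0$ such that
\[
t^{-1+\eps}R_{t^{1-\eps}}(x)^{d-2}\le\p_t(x,x)\le t^{-1-\eps}R_{t^{1+\eps}}(x)^{d-2},\qquad\forall\,t<t_0,\ \forall\,x\in K.
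\]
\end{enumerate}
\end{theoremA}

\subsection{Spectral dimension at the thick points}
For $\beta\in\R$, let $\TT_\beta$ be the set of points $x$ such that $\bh_r(x)/|\log r|\to\beta$ as $r\to0$. It is empty if $|\beta|>\sqrt{2d}$. For $Q>\sqrt{2d}$, $|\beta|\le\sqrt{2d}$ and $b<Q$, define
\begin{equation}\label{eq:Delta}
\theta(b)=2Q-b+\sqrt{(2Q-b)^2-2d},\qquad \Delta(\beta,b)=d-\frac{\beta^2}{2}-(b-\beta)\theta(b).
\end{equation}
By Lemma~\ref{lm:calculus}, $\Delta(\beta,\cdot)$ has a unique zero $b^*(\beta)$ in $[\beta,Q)$, and $b^*(\beta)>\beta$ if and only if $|\beta|<\sqrt{2d}$.

\begin{theoremA}[Spectral dimension at all thick points]\label{th:thick}
Let $d>2$, $Q>\sqrt{2d}$ and $\pi=\mu$. Almost surely, the following hold simultaneously for all $\beta\in[-\sqrt{2d},\sqrt{2d}]$.
\begin{enumerate}[(i)]
\item Every $x\in\TT_\beta$ satisfies $\dlo(x)=\s(\beta)$.
\item The set of values of $\dup$ on $\TT_\beta$ is exactly $[\s(\beta),\s(b^*(\beta))]$. For every $b\in[\beta,b^*(\beta)]$,
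\[
\dim_H\{x\in\TT_\beta:\dup(x)=\s(b)\}=\dim_H\{x\in\TT_\beta:\dup(x)\ge\s(b)\}=\Delta(\beta,b).
\]
\end{enumerate}
\end{theoremA}

Thus, whenever the spectral dimension exists as a limit at a $\beta$-thick point, it has the conjectured value. For $|\beta|<\sqrt{2d}$, however, the limit fails to exist on a subset of $\TT_\beta$ of full dimension $d-\beta^2/2$. This subset is a countable union of sets of smaller dimension, so it is null for any measure which does not charge sets of dimension less than $d-\beta^2/2$.

\subsection{Spectral dimension at a logarithmic singularity for all $Q>2$}
Define
\begin{equation}\label{eq:betac}
\beta_c(Q)=\begin{cases}
Q, & Q\ge\sqrt{2d},\\
2Q-\sqrt{2d}, & (d+2)/\sqrt{2d}\le Q\le\sqrt{2d},\\
Q-(d-2)\alpha/4, & 2<Q\le(d+2)/\sqrt{2d}.
\end{cases}
\end{equation}
Note that $Q\le(d+2)/\sqrt{2d}$ if and only if $4/\alpha\le\sqrt{2d}$.

\begin{theoremA}[Spectral dimension in all phases]\label{th:origin}
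Let $d>2$, $Q>2$, $\beta<Q$ and $\pi=\mu^\beta$. The following hold almost surely.
\begin{enumerate}[(i)]
\item If $\beta<\beta_c(Q)$, then $\p_t(0,0)<\infty$ for all $t>0$, and $\dlo(0)=\dup(0)=\s(\beta)$.
\item If $\beta\ge\beta_c(Q)$, then $\p_t(0,0)=\infty$ for all $t>0$.
\end{enumerate}
\end{theoremA}

For example, take $\beta=\alpha$, which is the singularity at a $\mu$-typical point. Then the heat kernel at the origin is finite if and only if $\alpha^2<8/d$.

\subsection{Outline and relation to earlier work}
Section~\ref{sec:prelim} fixes the notation and states four estimates on the field, which are proved in Appendix~\ref{ap:field}. In Section~\ref{sec:kernel}, we identify $\p_t(x,x)$ with the density of the Liouville duration of a Brownian loop rooted at $x$. We then show that long durations are caused by visits to \emph{traps}, i.e., small cubes on which the field is high. This gives Theorem~\ref{th:kernel}.

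Theorem~\ref{th:thick} is proved in Section~\ref{sec:thick}. A trap at distance $r$ from $x$ whose size is much smaller than $r$ is not seen by the spherical averages around $x$, but it can dominate $\p_t(x,x)$. Having such a trap costs only a power of $r$, so some thick points have one at infinitely many scales. Having one for \emph{every} small $t$ costs more than the dimension of $\TT_\beta$ allows. Theorem~\ref{th:origin} is proved in Section~\ref{sec:origin}. In the supercritical phase, traps with holding time of order one occur at all scales, and $\beta_c$ is the value at which their contributions stop being summable.

The representation by Brownian bridges comes from Rhodes and Vargas \cite{RV}, and is also used in \cite{BW,BG}. Bounding moments of the clock process by iterated Green's functions is the method of \cite{BG}; we apply it after removing the traps. In the plane, continuity of the heat kernel was proved in \cite{MRVZ,AK}, and Kigami \cite{Kig} proved it for a large class of time changes on cubes and carpets. Theorem~\ref{th:kernel}(i) is close to these results, and we do not regard it as the main novelty. Point-dependent spectral dimensions for self-similar speed measures were studied in \cite{BK,HKK}. The quantity $\mu(C)\operatorname{diam}(C)^{2-d}$ appears in the eigenvalue asymptotics of \cite{KN}, and Wong \cite{Wong} uses small sets of large mass to show that the critical planar generator has essential spectrum. Our Cantor set construction is in the spirit of those for thick points \cite{HMP} and limsup fractals \cite{KPX}.

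\subsection{Some open problems}
Theorems~\ref{th:kernel} and~\ref{th:thick} concern only the subcritical phase, and all our estimates allow subpolynomial errors.

\begin{problem}
For $Q\in(2,\sqrt{2d}]$, describe the set of all points $x$ at which $\p_t(x,x)$ is finite, and compute $\dlo$ and $\dup$ on it.
\end{problem}

\begin{problem}
Find the order of the fluctuations of $\log\p_t(0,0)$ in Theorem~\ref{th:origin}(i).
\end{problem}

\section{Background and preliminaries}\label{sec:prelim}

\subsection*{Basic notation}
A \emph{cube} is a half-open dyadic cube. If a cube $C$ has side $2^{-n}$, we call $|C|=n$ its \emph{generation}, and we denote its centre by $x_C$. Let $D_k(x)$ be the cube of generation $k$ containing $x$. Let $V_k(x)$ be the union of $D_k(x)$ and its $3^d-1$ neighbours, and set
\[
S_k(x)=V_{k-1}(x)\setminus V_k(x),\qquad k\ge1.
\]
The shells $S_k(x)$ partition $V_0(x)\setminus\{x\}$. Each depends only on $D_k(x)$, consists of at most $6^d$ cubes of generation $k$, and lies at distance between $2^{-k}$ and $O(2^{-k})$ from $x$. A \emph{$(k,n)$-cube of $x$} is a cube of generation $n\ge k$ contained in $S_k(x)$.

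In almost sure statements, the constants in $\lesssim$, $\asymp$ and $O(\cdot)$, and the rates in $o(\cdot)$, may be random. Unless we are considering one given point, they are uniform over the points and cubes in a fixed bounded set $K$. In statements about probabilities or expectations, they are deterministic. We write $G(x,y)=c_d|x-y|^{2-d}$ for the Green's function of Brownian motion, and $G\nu=\int G(\cdot,y)\nu(dy)$.

\subsection{The white noise decomposition}
Fix a smooth radial function $\phi\ge0$ supported in $B(0,1/2)$ with $\int\phi^2=1$. Let $W$ be a white noise on $\R^d\times(0,\infty)$ with intensity $s^{-d-1}dz\,ds$. By Frullani's formula, $\int\phi((\cdot-z)/s)W(dz,ds)$ has covariance $-\log|x-y|$ modulo constants, so we may use it to realise $\bh$. The scales $s>1$ contribute a smooth function. Set
\[
Z_{j,n}(x)=\frac1{\log2}\int_{2^{-n}<s<2^{-j}}\phi\Bigl(\frac{x-z}{s}\Bigr)W(dz,ds),\qquad Z_n=Z_{0,n},\qquad Z(C)=Z_{|C|}(x_C),
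\]
and let $\FF_n=\sigma(Z_1,\dots,Z_n)$. We use two properties throughout.
\begin{enumerate}[(Z1)]
\item For each $x$, $(Z_n(x))_n$ is a Gaussian random walk with $\E[2^{\lambda Z_n(x)}]=2^{\lambda^2n/2}$.
\item The sequence $(Z_{j,n}(x))_{n\ge j}$ depends only on the noise in $\{(z,s):s<2^{-j},\ |z-x|<s/2\}$. The family $(Z_{j,j+n}(x+2^{-j}\cdot))_n$ has the same law as $(Z_n)_n$.
\end{enumerate}
Let $M^\lambda_n(dx)=2^{\lambda Z_n(x)-\lambda^2n/2}dx$. Since $\alpha<\sqrt{2d}$, the martingale $M_n^\alpha$ is uniformly integrable, and $\mu$ has a continuous positive density with respect to its limit $M$ \cite{BP,Sha}. We write $M=2^{\alpha Z_j-\alpha^2j/2}M^{(j)}$. Then $M^{(j)}$ is independent of $\FF_j$, and it is $2^{-dj}$ times a spatially rescaled copy of $M$.

\begin{lemma}\label{lm:mod}
Almost surely, for all $n,m\ge1$, $x\in K$, $|x-y|\lesssim2^{-n}$ and $r\asymp2^{-n}$,
\begin{gather*}
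|Z_{n,n+m}(x)|\lesssim\sqrt{m(n+m)},\qquad |Z_n(x)|\le\sqrt{2d}\,n+O(\sqrt n),\\
|Z_n(x)-Z_n(y)|+|\bh_r(x)-Z_n(x)\log2|\lesssim\sqrt n .
\end{gather*}
\end{lemma}
\begin{proof}
This is standard; see \cite{HMP,Amb} for estimates of this type. Restrict the field in the first bound to a cube of generation $n+m$, and the other fields to a cube of generation $n$. After rescaling, each has H\"older continuous covariance, uniformly in $n$ and $m$, so its expected oscillation is $O(1)$. The variances are $O(m)$, $n/\log 2$ and $O(1)$, respectively. Now apply the Borell--TIS inequality, a union bound over the cubes, and the Borel--Cantelli lemma.
\end{proof}

We take three facts from \cite[Section~5.2 and Appendix~A]{BG}. First, $\mu$ charges no polar set, for any $Q>2$ (see also \cite{DHKS}). Second, $\mu^\beta(B(0,r))\le r^{d-2+\alpha(Q-\beta)-o(1)}$ as $r\to0$. Third, if $Q>\sqrt{2d}$ and $\beta<Q$, then there is $c>0$ such that, for $\pi=\mu$ and $\pi=\mu^\beta$,
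\begin{equation}\label{eq:frost}
\pi(B(x,r))\lesssim r^{d-2+c},\qquad x\in K,\ r\le1 .
\end{equation}

\subsection{Clock processes and Brownian loops}
For $\nu\le\pi$, let $F^\nu$ be the positive continuous additive functional of Brownian motion $B$ with Revuz measure $\nu$, and let $F=F^\pi$. It is well defined under $\BP_x$ as soon as $G(\one_{V_0(x)}\pi)(x)<\infty$, and we only consider such starting points. By the facts above, these include all points when $Q>\sqrt{2d}$, and the origin for $\pi=\mu^\beta$ when $Q>2$ and $\beta<Q$. The LBM is $X_t=B_{F^{-1}(t)}$, where $F^{-1}$ is the right-continuous inverse. Its semigroup is symmetric on $L^2(\pi)$ \cite[Theorem~6.2.1]{FOT}. When $Q>\sqrt{2d}$, the clock process $F$ is strictly increasing \cite[Sections~5.2--5.3]{BG}.

Let $p_s$ be the Euclidean heat kernel and $\BP_{x,y,s}$ the law of the Brownian bridge. Set
\[
\BN_{x,y}=\int_0^\infty p_s(x,y)\BP_{x,y,s}\,ds,\qquad \BN_x=\BN_{x,x}.
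\]
The measure $\BN_{x,y}$ has mass $G(x,y)$, and time reversal maps it to $\BN_{y,x}$. Under these measures, $F^\nu$ without a time index denotes the total value along the path. We use the Palm formula for bridges \cite{FPY} in two forms. First, for Borel $f,g\ge0$,
\begin{equation}\label{eq:palm}
\BE_x\int_0^\infty g(F_s)f(B_s)\,dF_s=\int f(y)\BN_{x,y}[g(F)]\,\pi(dy).
\end{equation}
Second, under $\BN_{x,z}(d\omega)\,dF^\nu_s$, the point $y=\omega_s$ and the two pieces of $\omega$ before and after time $s$ are distributed as $\nu(dy)\,\BN_{x,y}\otimes\BN_{y,z}$. Iterating the second form gives Kac's formulas
\begin{align}
\BN_x[F^\nu]&=\int G(x,y)^2\nu(dy),\qquad
\BN_x[F^\nu F^{\nu'}]=2\iint G(x,y)G(y,z)G(z,x)\,\nu(dy)\nu'(dz),\label{eq:kac}\\
\BN_x[(F^\nu)^q]&\le q!\,(\sup G\nu)^q\sup_{y\in\operatorname{supp}\nu}G(y,x),\qquad q=1,2,\dots\label{eq:kacq}
\end{align}
If $T$ is the hitting time of a closed set not containing $x$, the strong Markov property gives $\BN_{x,y}(T<\infty)=\BE_x[G(B_T,y);T<\infty]$. In particular, for every $(k,n)$-cube $C$ of $x$ and for $|y-x|\le1/2$,
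\begin{equation}\label{eq:hit}
\BN_x(\text{hit }\overline C)\lesssim2^{(d-2)(2k-n)},\qquad \BN_{x,y}(\text{leave }V_0(x))\lesssim1 .
\end{equation}

\subsection{Four estimates on the field}
The following lemmas hold for all $Q>2$. The first says that $M$ has a small potential once the cubes above a linear barrier are removed.

\begin{lemma}\label{lm:barrier}
Fix $g\in\R$. Given $L\in\Z$ and a cube $D$ of generation $k\ge1$, call a cube $C\subseteq D$ \emph{high} if $Z(C)>g|C|-L$. Let $\Gamma$ be the set of points of $D$ which lie in no high cube. Almost surely, uniformly in $D\subset K$ and $L$:
\begin{enumerate}[(i)]
\item if $g=Q-\delta$ with $\delta>0$, then $\sup G(\one_\Gamma M)\lesssim(1+|L|)2^{-\alpha L-\alpha\delta k/2}$;
\item if $g>\sqrt{2d}$, then at most $(1+|L|)2^{o(n)}$ of the maximal high cubes have generation $n$.
\end{enumerate}
\end{lemma}

The second lemma will show that every cube holds the process for the expected amount of time.

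\begin{lemma}\label{lm:effective}
Almost surely, for all large $n$, every cube $C\subset K$ of generation $n$ carries a measure $\nu_C\le M$ with
\[
2^{(d-2)n}\nu_C(C)=2^{\alpha(Z(C)-Qn)+o(n)},\qquad \sup G\nu_C\le2^{\alpha(Z(C)-Qn)+o(n)} .
\]
\end{lemma}

The third lemma produces cubes along which the field has a prescribed shape. Fix $A\ge\sqrt{2d}$. A \emph{profile of length $m$} is a continuous function $\psi:[0,m]\to\R$ with $\psi(0)=0$, made of at most two linear pieces with slopes in $[-A,A]$ and an integer break point, such that
\[
I(j):=\int_0^j\bigl(d-\psi'(u)^2/2\bigr)du\ge0,\qquad\forall\,j\le m .
\]

\begin{lemma}\label{lm:profile}
Almost surely, the following holds for all large $n$, all cubes $D\subset K$ of generation $n$, all $m\ge n^{3/4}$ and all profiles of length $m$. The cube $D$ contains at least $\max\{1,2^{I(m)-O(\sqrt m)}\}$ cubes $C$ of generation $n+m$ such that
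\[
|Z_{n,n+j}(y)-\psi(j)|\lesssim m^{11/12},\qquad\forall\,j\le m,\ \forall\,y\in\overline C .
\]
\end{lemma}

The last lemma is needed only for Theorem~\ref{th:origin}(ii). Its errors are small enough to cover the case $\beta=\beta_c$.

\begin{lemma}\label{lm:many}
Let $Q<\theta\le\sqrt{2d}$ and $U=G(\one_{[-1,2)^d}M)$. There is a constant $A_0$ such that, with probability at least $1-A_02^{-\sqrt m}$, the unit cube $[0,1)^d$ contains at least $2^{(d-\theta^2/2)m-A_0\sqrt m}$ cubes $C$ of generation $m$ with
\[
2^{(d-2)m}M\bigl(C\cap\{U\le2^{\alpha(\theta-Q)m+A_0\sqrt m}\}\bigr)\ge2^{\alpha(\theta-Q)m-A_0\sqrt m}.
\]
\end{lemma}

\section{The heat kernel at an arbitrary point}\label{sec:kernel}

\subsection{The heat kernel as the density of a loop duration}
Set $H_x(t)=\BN_x(F>t)$.

\begin{lemma}\label{lm:diag}
\begin{enumerate}[(i)]
\item If $H_x(t)<\infty$ for all $t>0$, then $t\mapsto\p_t(x,x)$ is finite and non-increasing, and $\BN_x(F\in dt)=\p_t(x,x)\,dt$ on $(0,\infty)$.
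\item If $\p_{t_0}(x,x)<\infty$, then $\BN_x(F\in dt)\le\p_{t_0}(x,x)\,dt$ on $(t_0,\infty)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Norms and inner products are those of $L^2(\pi)$. Let $g_\eps=\eps^{-1}\one_{(0,\eps)}$ and $u_{s,\eps}(y)=\BN_{x,y}[g_\eps(F-s)]$. By \eqref{eq:palm}, $u_{s,\eps}$ is the density of $\eps^{-1}\int_s^{s+\eps}P_r(x,\cdot)\,dr$. The Markov property and symmetry then give $P_ru_{s,\eps}=u_{s+r,\eps}$. The second form of the Palm formula and time reversal give
\begin{equation}\label{eq:inner}
\langle u_{s,\eps},u_{s,\eps'}\rangle=\BN_x\Bigl[\int g_\eps(F_r-s)\,g_{\eps'}(F-F_r-s)\,dF_r\Bigr]=\BN_x\bigl[(g_\eps*g_{\eps'})(F-2s)\bigr].
\end{equation}
Hence the functions $t\mapsto\|u_{t/2,\eps}\|^2$ are mollifications of the measure $\BN_x(F\in dt)$.

(i) These functions are finite. By the spectral theorem, they are convex and non-increasing. Letting $\eps\to0$, we see that $\BN_x(F\in dt)$ has a convex, non-increasing density $q$ on $(0,\infty)$, which is therefore continuous. So \eqref{eq:inner} tends to $q(2s)$ as $\eps,\eps'\to0$. It follows that $u_{s,\eps}$ converges in $L^2(\pi)$ to some $u_s$ with $\|u_s\|^2=q(2s)$. By right-continuity of $X$, we have $\langle u_s,f\rangle=P_sf(x)$ for $f\in C_c(\R^d)$. Thus $\p_{2s}(x,x)=q(2s)$.

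(ii) The measure $P_{t_0/2}(x,\cdot)$ has a density of squared norm $\p_{t_0}(x,x)$. Since $P_r$ is a contraction, $\|u_{t/2,\eps}\|^2\le\p_{t_0}(x,x)$ for $t\ge t_0$. Now let $\eps\to0$.
\end{proof}

In case (i), monotonicity gives
\begin{equation}\label{eq:mono}
\frac{H_x(t)-H_x(t')}{t'}\le\p_t(x,x)\le\frac{2H_x(t/2)}{t},\qquad t<t'.
\end{equation}

\begin{remark}\label{rem:BG}
In \cite{BG}, the spectral dimension at $x$ is defined as $2(\bar\chi+1)$, where $\bar\chi$ is the threshold in $\chi$ for the finiteness of $\BN_x[F^\chi e^{-F}]$. In case (i), this quantity equals $\int_0^\infty t^\chi e^{-t}\p_t(x,x)\,dt$ for $\chi>0$. The integral converges if $2(\chi+1)>\dup(x)$. If $2(\chi+1)<\dup(x)$, then by monotonicity there are arbitrarily small $t$ for which $[t/2,t]$ contributes at least a fixed constant, so the integral diverges. Hence $2(\bar\chi+1)=\dup(x)$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{th:kernel}(i)]
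By \eqref{eq:frost}, $\sup G(\one_{B(x,r)}\pi)\lesssim r^c$. So, by \eqref{eq:kacq}, the time spent in $S_k(x)$ has $q$-th moment $O(2^{(d-2-cq)k})$ under $\BN_x$. Take $q>(d-2)/c$. Minkowski's inequality and \eqref{eq:hit} give $H_x(t)\lesssim1+t^{-q}$. By Lemma~\ref{lm:diag} and \eqref{eq:mono}, $P_t(x,\cdot)$ has a density $u_t(x)\in L^2(\pi)$ whose norm is locally bounded in $(t,x)$.

Let $f\in C_c(\R^d)$ with $\|f\|\le1$. The constants below do not depend on $f$. Since $P_tf(x)=\langle u_{s}(x),P_{t-s}f\rangle$ for $s<t$, the spectral theorem shows that $P_tf(x)$ is locally bounded, and locally Lipschitz in $t$. Let $\tau$ be the exit time of $X$ from a small ball $B(x_0,r)$. The strong Markov property at $\tau\wedge(t/2)$ yields
\[
\bigl|P_tf(x)-\BE_x[P_tf(X_\tau)]\bigr|\lesssim\BE_x[\tau]\lesssim r^c,\qquad x\in B(x_0,r).
\]
The function $x\mapsto\BE_x[P_tf(X_\tau)]$ is bounded and harmonic in $B(x_0,r)$, so it oscillates by $O(r)$ on $B(x_0,r^2)$. Taking the supremum over $f$, we find that $(t,x)\mapsto u_t(x)\in L^2(\pi)$ is locally H\"older continuous. By symmetry and the semigroup property, $\p_t(x,y)=\langle u_{t/2}(x),u_{t/2}(y)\rangle$ is the required transition density.
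\end{proof}

\subsection{Loops and traps}
We treat two situations together. In the first, $Q>\sqrt{2d}$, $\pi=\mu$ and $x\in K$, and we set $\beta=0$. In the second, $Q>2$, $\pi=\mu^\beta$ and $x=0$. In both, $\pi\asymp2^{\alpha\beta k}M$ on $S_k(x)$. For a $(k,n)$-cube $C$ of $x$, define
\[
\ell(C)=Qn-Z(C)-\beta k .
\]
One should think of $2^{-\alpha\ell(C)}$ as the holding time of $C$.

\begin{lemma}\label{lm:traps}
The following hold almost surely.
\begin{enumerate}[(i)]
\item For all large $n$ and every $(k,n)$-cube $C$ of $x$, we have $H_x\bigl(2^{-\alpha\ell(C)-o(n)}\bigr)\ge2^{(d-2)(2k-n)-o(n)}$.
\item Fix $\delta,\eps>0$. For an integer $L\ge1$, let $\mathcal B_k(L)$ be the family of maximal cubes $C\subset S_k(x)$ with $\ell(C)<L+\delta|C|$. Then
\[
H_x\bigl(2^{-\alpha(1-\eps)L}\bigr)\lesssim1+\sum_{k\ge1}\min\Bigl\{2^{(d-2)k},\sum_{C\in\mathcal B_k(L)}2^{(d-2)(2k-|C|)}\Bigr\}.
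\]
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Put $\tau=2^{-\alpha\ell(C)}$ and $w=2^{(d-2)(2k-n)}$. Let $\nu=c\,2^{\alpha\beta k}\nu_C$, with $\nu_C$ from Lemma~\ref{lm:effective} and $c$ small enough that $\nu\le\pi$. By \eqref{eq:kac} and \eqref{eq:hit},
\[
\BN_x[F^\nu]=w\tau2^{o(n)},\qquad\BN_x[(F^\nu)^2]\le w\tau^22^{o(n)},\qquad\BN_x(F^\nu>0)\lesssim w .
\]
Hence there is $s=\tau2^{-o(n)}$ with $\BN_x[F^\nu;F^\nu\le s]\le\BN_x[F^\nu]/2$. The Cauchy--Schwarz inequality then gives $\BN_x(F^\nu>s)\ge w2^{-o(n)}$.

(ii) By \eqref{eq:hit}, the right-hand side bounds the mass of the loops which leave $V_0(x)$ or hit the closure of a cube in some $\mathcal B_k(L)$. For all other loops, $F=\sum_kF^{\nu_k}$, where $\nu_k$ is the restriction of $\pi$ to $S_k(x)\setminus\bigcup\mathcal B_k(L)$. Lemma~\ref{lm:barrier}(i), applied at level $\lfloor L+\beta k\rfloor$, gives $\sup G\nu_k\lesssim(L+k)2^{-\alpha L-\alpha\delta k/2}$. Choose $c>0$ with $c\sum_k2^{-\alpha\delta k/4}\le1$. By \eqref{eq:kacq} and Markov's inequality,
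\[
\sum_k\BN_x\bigl(F^{\nu_k}>c\,2^{-\alpha(1-\eps)L-\alpha\delta k/4}\bigr)\lesssim\sum_k2^{(d-2)k}\bigl((L+k)2^{-\alpha\eps L-\alpha\delta k/4}\bigr)^q .
\]
For $q$ large, this is bounded uniformly in $L$.
\end{proof}

\subsection{Proof of the on-diagonal estimate}
Here and in Section~\ref{sec:thick}, $Q>\sqrt{2d}$ and $\pi=\mu$, so that $\ell(C)=Q|C|-Z(C)$. Define
\[
\Phi_x(L)=\max\{2k-n:\ \text{some $(k,n)$-cube $C$ of $x$ has }\ell(C)\le L\}.
\]
By Lemma~\ref{lm:mod}, $\ell(C)\asymp|C|$ when $|C|$ is large. So, for large $L$, the cubes in this definition have $n\lesssim L$, and $\Phi_x(L)\asymp L$.

\begin{proof}[Proof of Theorem~\ref{th:kernel}(ii)]
Write $t=2^{-\alpha L}$, with $L$ large.

\textbf{Step 1: the tail of the duration.} For every $\eps\in(0,1)$, we claim that
\begin{equation}\label{eq:HPhi}
(d-2)\Phi_x((1-\eps)L)-o(L)\le\log_2H_x(t)\le(d-2)\Phi_x((1+\eps)L)+o(L).
\end{equation}
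The lower bound is Lemma~\ref{lm:traps}(i), applied to an optimal cube. For the upper bound, let $L'$ be a large integer and $\delta<(Q-\sqrt{2d})/2$. By Lemma~\ref{lm:mod}, every cube in $\mathcal B_k(L')$ has generation at most $A'L'$, where $A'$ does not depend on $\delta$. Such a cube therefore has $\ell(C)\le(1+A'\delta)L'$. By Lemma~\ref{lm:barrier}(ii) with $g=Q-\delta$, there are $2^{o(L')}$ of these cubes in total. Now apply Lemma~\ref{lm:traps}(ii), with its two parameters small and $L'$ slightly larger than $L$.

\textbf{Step 2: growth of $\Phi_x$.} For each $\eps>0$, we claim that there is $c>0$ such that
\begin{equation}\label{eq:growth}
\Phi_x((1+\eps)L)\ge\Phi_x(L)+\lfloor cL\rfloor .
\end{equation}
Take an optimal $(k,n)$-cube for $L$, and let $j=\lfloor cL\rfloor$. If $n-k\ge j$, replace the cube by its ancestor of generation $n-j$. Otherwise, replace it by any $(k+j,k+j)$-cube of $x$. In both cases, $2k-n$ increases by at least $j$. By Lemma~\ref{lm:mod}, $\ell$ changes by $O(j+\sqrt{jL}+\sqrt L)$, which is at most $\eps L$ if $c$ is small.

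\textbf{Step 3: conclusion.} By \eqref{eq:HPhi} and \eqref{eq:growth}, $H_x(t^{1-\eps})\le H_x(t)/2$ for small $t$. So \eqref{eq:mono} gives
\[
t^{-1+\eps}H_x(t)/2\le\p_t(x,x)\le2t^{-1}H_x(t/2).
\]
Since $\eps$ is arbitrary, it remains to check that
\[
\Phi_x((1-\eps)L)-O(1)\le\log_2R_t(x)\le\Phi_x((1+\eps)L)+O(1).
\]
For the first inequality, take $y=x_C$ and $r=2^{-|C|}$ for an optimal cube $C$. For the second, let $(y,r)$ be a pair as in \eqref{eq:R}, with $r\asymp2^{-n}$ and $n\ge1$. If $y\in S_k(x)$ with $k\le n$, use the cube $D_n(y)$. If $y\in V_n(x)$, use any $(n,n)$-cube of $x$. The remaining pairs contribute at most $1$ to the supremum. In each case, $n\lesssim L$, and Lemma~\ref{lm:mod} gives $Z(C)=\bh_r(y)/\log2+O(\sqrt L)$.
\end{proof}

In particular, almost surely, for every $x\in\R^d$,
\begin{equation}\label{eq:dims}
\dlo(x)=2+\frac{2(d-2)}{\alpha}\liminf_{L\to\infty}\frac{\Phi_x(L)}L,\qquad
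\dup(x)=2+\frac{2(d-2)}{\alpha}\limsup_{L\to\infty}\frac{\Phi_x(L)}L .
\end{equation}

\section{Spectral dimension at the thick points}\label{sec:thick}
In this section, we prove Theorem~\ref{th:thick}; the letter $\beta$ now denotes a thickness. By Lemma~\ref{lm:mod}, $x\in\TT_\beta$ if and only if $Z_k(x)=\beta k+o(k)$. In that case, every $(k,n)$-cube $C$ of $x$ satisfies
\begin{equation}\label{eq:ell}
\ell(C)=(Q-\beta)k+Q(n-k)-Z_{k,n}(x_C)+o(k).
\end{equation}
For $g>\sqrt{2d}$, define
\[
Y_k^g(x)=\sup\{Z_{k,n}(x_C)-g(n-k):\ n\ge k,\ C\text{ a $(k,n)$-cube of }x\}\ge0 .
\]
This depends on $x$ only through $D_k(x)$. Bounding the supremum by a sum and using (Z1), we get
\begin{equation}\label{eq:Y}
\E\bigl[2^{\theta Y_k^g(x)}\bigr]\lesssim\sum_{v\ge0}2^{(d+\theta^2/2-g\theta)v}<\infty\qquad\text{if }\ \theta^2/2-g\theta+d<0 .
\end{equation}
By (Z2), $Y_k^g(x)$ uses only noise at points $(z,s)$ with $s<2^{-k}$ and $2^{-k-1}<|z-x|\lesssim2^{-k}$. Hence the sequence $(Z_n(x))_n$ and the variables $Y^g_{k_1}(x),\dots,Y^g_{k_J}(x)$ are independent, provided that the gaps between the $k_i$ exceed a constant depending only on $d$. We then say that the $k_i$ are \emph{separated}.

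\subsection{The lower spectral dimension}
\begin{proof}[Proof of Theorem~\ref{th:thick}(i)]
Since $Q^2>2d$, the bound \eqref{eq:Y} holds with $g=\theta=Q$. Fix $J\ge1$ and a rational number $b$. We apply independence and Markov's inequality at the centres of the cubes of generation $k$, and take a union bound over these cubes and over the at most $k^J$ choices of indices. By the Borel--Cantelli lemma and Lemma~\ref{lm:mod}, almost surely
\begin{equation}\label{eq:budget}
bZ_k(x)+Q\sum_{i=1}^JY^Q_{k_i}(x)\le(d+b^2/2)k+o(k)
\end{equation}
for all $x\in K$ and all separated $k_1<\dots<k_J=k$. We work on the event that this holds for all $J$, $b$ and $K$.

Let $x\in\TT_\beta$ and $\kappa=Q-\beta$. Using $(k,k)$-cubes in \eqref{eq:ell} gives $\liminf\Phi_x(L)/L\ge1/\kappa$. Suppose that the inequality is strict, so that $\Phi_x(L)\ge(1+\eta)L/\kappa$ for some $\eta>0$ and all $L\ge L_0$. Given $L_{i-1}$, choose an optimal $(k_i,n_i)$-cube for $\Phi_x(L_{i-1})$, and set $L_i=\kappa k_i$. Since $k_i\ge\Phi_x(L_{i-1})$, we have $L_i\ge(1+\eta)L_{i-1}$. In particular, the $k_i$ are eventually separated. By \eqref{eq:ell},
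\[
Y^Q_{k_i}(x)\ge L_i-L_{i-1}-o(k_i).
\]
Sum this over $J$ consecutive indices, insert the result into \eqref{eq:budget}, and let the indices tend to infinity. We obtain
\[
b\beta+Q\kappa\bigl(1-(1+\eta)^{-J}\bigr)\le d+b^2/2 .
\]
Letting $J\to\infty$ and $b\to\beta$ gives $\beta^2/2+Q(Q-\beta)\le d$. But the left-hand side equals $Q^2/2+(Q-\beta)^2/2>d$. So $\liminf\Phi_x(L)/L=1/\kappa$, and \eqref{eq:dims} gives the claim.
\end{proof}

\subsection{The upper spectral dimension}
Note that $\theta(b)>\sqrt{2d}$ is the larger root of $\theta^2/2-(2Q-b)\theta+d=0$.

\begin{lemma}\label{lm:calculus}
Let $|\beta|\le\sqrt{2d}$ and $b\in[\beta,Q)$. Put $\theta=\theta(b)$ and $a=(b-\beta)/(\theta-2Q+b)\ge0$. Then
\begin{equation}\label{eq:a}
(b-\beta)\theta=a(\theta^2/2-d),\qquad Q(1+a)-\beta-a\theta=(Q-b)(1-a).
\end{equation}
If $\Delta(\beta,b)\ge0$, then $a<1$ and $\partial_b\Delta(\beta,b)<0$. Consequently, $\Delta(\beta,\cdot)$ has a unique zero $b^*(\beta)$ in $[\beta,Q)$. It is strictly decreasing on $[\beta,b^*(\beta)]$ and negative afterwards.
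\end{lemma}
\begin{proof}
The first identity follows from the equation for $\theta$, and the second from the definition of $a$. Differentiating the equation for $\theta$ gives $\partial_b\Delta=-\theta(1-a)$. If $\Delta\ge0$, the first identity gives $\beta^2+a\theta^2\le2d(1+a)$. The Cauchy--Schwarz inequality then gives $\beta+a\theta\le\sqrt{2d}\,(1+a)<Q(1+a)$, so $a<1$ by the second identity. Finally, $\Delta(\beta,\beta)=d-\beta^2/2\ge0$, while $\Delta(\beta,\sqrt{2d})\le0$ because $\theta(\sqrt{2d})>\sqrt{2d}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:thick}(ii)]
For $b\in[\beta,Q)$, let $E(\beta,b)=\{x\in\TT_\beta:\dup(x)\ge\s(b)\}$.

\textbf{Step 1: upper bound.} Fix rational numbers $\beta'$, $b'<Q$, $\theta$ and $u$, with $\theta^2/2-(2Q-b')\theta+d<0$. By \eqref{eq:Y}, independence, Markov's inequality and the Borel--Cantelli lemma, almost surely at most $2^{(d+\beta'^2/2-u)k+o(k)}$ cubes $D\subset K$ of generation $k$ satisfy
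\begin{equation}\label{eq:cover}
\beta'Z(D)+\theta Y_k^{2Q-b'}(x_D)\ge uk .
\end{equation}
We work on the event that this holds for all such rationals and all $K$.

Let $x\in E(\beta,b)$ and $b'<b$. By \eqref{eq:dims}, there are $(k,n)$-cubes $C$ of $x$, with $k$ arbitrarily large, such that $\ell(C)\le(Q-b')(2k-n)$. By \eqref{eq:ell}, this gives $Y_k^{2Q-b'}(x)\ge(b'-\beta)k-o(k)$. So if $u<\beta'\beta+\theta(b'-\beta)$, then $D_k(x)$ satisfies \eqref{eq:cover} for infinitely many $k$. Let $\beta'\to\beta$, $b'\uparrow b$ and $\theta\uparrow\theta(b')$. We conclude that $\dim_HE(\beta,b)\le\Delta(\beta,b)$ if $\Delta(\beta,b)\ge0$, and that $E(\beta,b)$ is empty otherwise.

\textbf{Step 2: construction of a Cantor set.} We work on the event that Lemma~\ref{lm:profile} holds for all integers $A$. The construction below is deterministic on this event, so it applies to all $(\beta,b)$ at once. Fix $b\in[\beta,b^*(\beta)]$, let $\theta$ and $a$ be as in Lemma~\ref{lm:calculus}, and write $\Delta=\Delta(\beta,b)$ and $\Delta_0=d-\beta^2/2$. We start from one cube of large generation, carrying mass $1$, and refine it by steps of two kinds.
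\begin{itemize}
\item A \emph{regular step} from generation $n$ uses the profile of slope $\beta$ and length $m=\lceil n^{3/4}\rceil$. Each current cube is replaced by the subcubes given by Lemma~\ref{lm:profile}, which share its mass equally.
\item A \emph{trap step} is used only if $b>\beta$. In that case $\Delta_0>0$ and $\varphi:=\Delta/\Delta_0\in[0,1)$. Starting from generation $w$, set
\[
u=\Bigl\lceil\frac{w}{\max\{\varphi,1/\log w\}}\Bigr\rceil,\qquad v=\Bigl\lfloor\frac{(u-w)\Delta_0}{\theta^2/2-d}\Bigr\rfloor .
\]
The function with slope $\beta$ for time $u-w$, and then slope $\theta$ for time $v$, is a profile. In each current cube, choose one cube of generation $u+v$ given by Lemma~\ref{lm:profile}, and call it the trap. Replace the current cube by the ancestor of generation $u$ of its trap, which inherits all the mass.
\end{itemize}
If $b=\beta$, we use only regular steps. Otherwise, we insert infinitely many trap steps, so sparsely that the one starting at generation $w$ comes after all earlier ones have ended by generation $o(w)$. Let $\Lambda$ be the limit set of the closed cubes, and let $\sigma$ be the limiting probability measure on it.

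A trap step has length $O(w\log w)$, so its error in Lemma~\ref{lm:profile} is $o(w)$. A regular step has error $o(m)$. Together with Lemma~\ref{lm:mod}, this gives $Z_n(x)=\beta n+o(n)$ on $\Lambda$. Thus $\Lambda\subset\TT_\beta$, which shows that $\Lambda\subset E(\beta,b)$ if $b=\beta$.

Suppose that $b>\beta$ and $x\in\Lambda$. By \eqref{eq:a}, $v/u\to a$ along the trap steps. At each such step, there is a trap $C$ within distance $O(2^{-u})$ of $x$, and
\[
\ell(C)=Q(u+v)-\beta u-\theta v+o(u)=(Q-b)(1-a)u+o(u).
\]
Take $y=x_C$ and $r=2^{-u-v}$ in \eqref{eq:R}. This gives $\log_2R_t(x)\ge(1-a)u-o(u)$ for some $t$ with $\log_2(1/t)=\alpha(Q-b)(1-a)u+o(u)$. Since $a<1$, Theorem~\ref{th:kernel}(ii) yields $\dup(x)\ge\s(b)$. So $\Lambda\subset E(\beta,b)$ in this case too.

\textbf{Step 3: lower bound.} Let $s(n)$ be the total length of the regular steps completed by generation $n$. A ball of radius $2^{-n}$ meets boundedly many cubes of the last completed stage, so its $\sigma$-mass is at most $2^{-\Delta_0s(n)+o(n)}$. If $b=\beta$, then $s(n)/n\to1$. If $b>\beta$, the ratio $s(n)/n$ is asymptotically smallest at the ends of the trap steps, where it equals $w/u+o(1)=\varphi+o(1)$. In both cases,
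\[
\sigma(B(x,2^{-n}))\le2^{-\Delta n+o(n)} .
\]
Hence $\sigma$ does not charge sets of Hausdorff dimension less than $\Delta$. By Step~1 and Lemma~\ref{lm:calculus}, for $b'>b$ the set $E(\beta,b')$ is empty or has dimension less than $\Delta$. So $\dup=\s(b)$ holds $\sigma$-almost everywhere. The level set is therefore non-empty and has dimension at least $\Delta$.

Finally, $\dup$ is finite by \eqref{eq:dims}, and $\s$ maps $[\beta,Q)$ increasingly onto $[\s(\beta),\infty)$. By part~(i) and Step~1, $\dup$ takes no value on $\TT_\beta$ outside $[\s(\beta),\s(b^*(\beta))]$.
\end{proof}

\section{Spectral dimension at a logarithmic singularity}\label{sec:origin}
In this section, $Q>2$, $\pi=\mu^\beta$ and $x=0$. Set
\[
\kappa=Q-\beta>0,\qquad\theta_c=\frac{d-2}{Q-\beta_c(Q)}\in(0,\infty].
\]
Then $\beta<\beta_c$ if and only if $\kappa\theta_c>d-2$. If $4/\alpha\le\sqrt{2d}$, then $\theta_c=4/\alpha$. Otherwise, $\theta_c=(d-2)/(\sqrt{2d}-Q)_+$. Recall that $\alpha$ and $4/\alpha$ are the roots of $\lambda^2/2-Q\lambda+2$. Evaluating this polynomial at $\sqrt{2d}$ shows that $\theta_c>\sqrt{2d}$ in the second case.

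Almost surely $Z_k(0)=o(k)$, so the function $\ell$ of Lemma~\ref{lm:traps} satisfies \eqref{eq:ell}.

\subsection{The case $\beta<\beta_c$}
\begin{proof}[Proof of Theorem~\ref{th:origin}(i)]
Let $\chi=(d-2)/(\alpha\kappa)$. By Lemma~\ref{lm:diag} and \eqref{eq:mono} with $t'=t^{1-\eps}$, it suffices to show that $H_0(t)=t^{-\chi+o(1)}$ as $t\to0$. The lower bound follows from Lemma~\ref{lm:traps}(i), applied to $(k,k)$-cubes.

For the upper bound, we choose $\lambda>(d-2)/\kappa$ and $p\in(0,1]$ such that
\begin{equation}\label{eq:p}
d-p(d-2)+p^2\lambda^2/2-p\lambda Q<0 .
\end{equation}
If $4/\alpha\le\sqrt{2d}$, take $p=1$ and $\lambda$ slightly smaller than $4/\alpha=\theta_c$. Otherwise, take any $\lambda<\theta_c$ larger than both $\sqrt{2d}$ and $(d-2)/\kappa$, and $p=\sqrt{2d}/\lambda$. The left-hand side of \eqref{eq:p} is then $\sqrt{2d}\,(\sqrt{2d}-Q-(d-2)/\lambda)<0$.

Let $\delta>0$ be so small that $\lambda(\kappa-\delta)>d-2$ and that \eqref{eq:p} still holds with $Q-\delta$ in place of $Q$. Define
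\[
\Sigma_k=\sum_{n\ge k}\ \sum_{C\text{ a $(k,n)$-cube of }0}2^{-(d-2)(n-k)+\lambda(Z_{k,n}(x_C)-(Q-\delta)(n-k))}.
\]
By subadditivity of $u\mapsto u^p$ and (Z1), $\sup_k\E[\Sigma_k^p]<\infty$. So $\Sigma_k\le2^{o(k)}$ almost surely. By \eqref{eq:ell}, every cube in $\mathcal B_k(L)$ satisfies
\[
Z_{k,n}(x_C)-(Q-\delta)(n-k)\ge(\kappa-\delta)k-L-o(k).
\]
Lemma~\ref{lm:traps}(ii) therefore gives
\[
H_0\bigl(2^{-\alpha(1-\eps)L}\bigr)\lesssim1+\sum_{k\ge1}2^{(d-2)k}\min\bigl\{1,2^{-\lambda((\kappa-\delta)k-L)+o(k)}\bigr\}\le2^{(d-2)L/(\kappa-\delta)+o(L)} .
\]
Letting $\delta,\eps\to0$ completes the proof.
\end{proof}

\subsection{The case $\beta\ge\beta_c$}
\begin{proof}[Proof of Theorem~\ref{th:origin}(ii)]
Here $Q<\sqrt{2d}$ and $\kappa\theta_c\le d-2$. Set $\theta=\min\{4/\alpha,\sqrt{2d}\}>Q$. In both cases,
\begin{equation}\label{eq:thetac}
\theta^2/2-2=\theta_c(\theta-Q).
\end{equation}

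\textbf{Step 1: many traps at each scale.} Let $D^k=2^{-k}(2e_1+[0,1)^d)\subset S_k(0)$, and let $\widehat D^k$ be the union of $D^k$ and its neighbours. Let $M_k$ be the copy of $M$ obtained from $M^{(k)}$ by mapping $D^k$ onto $[0,1)^d$. By Lemma~\ref{lm:mod} and \eqref{eq:alpha}, on $\widehat D^k$ the measure $\pi$ is the image of $M_k$ multiplied by the density
\[
2^{-(d-2)k+\alpha(Z_k(0)-\kappa k)+O(\sqrt k)} .
\]
By the Borel--Cantelli lemma, almost surely the conclusion of Lemma~\ref{lm:many} holds for $M_k$, for all large $k$ and all $m\ge\kappa k/(2(\theta-Q))$.

Let $A_1>0$, and let $m=m(k)$ be the smallest integer with
\begin{equation}\label{eq:m}
Z_k(0)-\kappa k+(\theta-Q)m\ge A_1\sqrt k .
\end{equation}
Then $m/k\to\kappa/(\theta-Q)$. Put $n=k+m$ and $\pi_0=\one_{V_0(0)}\pi$. For $y\in D^k$ and $z\notin\widehat D^k$, we have $G(y,z)\lesssim G(0,z)$. So the part of $\pi_0$ outside $\widehat D^k$ has bounded potential on $D^k$. Fix $A_1$ large compared with the constant in the density above and with $A_0$. For all large $k$, we obtain at least $2^{(d-\theta^2/2)m-O(\sqrt k)}$ distinct $(k,n)$-cubes $C$ of $0$, each carrying a measure $\nu_C\le\pi$ such that
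\begin{equation}\label{eq:nuC}
2^{(d-2)n}\nu_C(C)\ge2^{\sqrt k},\qquad G\pi_0\le2^{O(\sqrt k)}\quad\nu_C\text{-almost everywhere}.
\end{equation}

\textbf{Step 2: loops through one trap.} Fix $t>0$, and let $T=2^{A_2\sqrt k}$ with $A_2$ large. By \eqref{eq:kac}, $\BN_0[F^{\nu_C}]\asymp2^{2(d-2)k}\nu_C(C)$. We show that each of three contributions to this integral is a vanishing fraction of it, uniformly in $C$, as $k\to\infty$. First, by \eqref{eq:hit} and \eqref{eq:nuC},
\[
\BN_0[F^{\nu_C};F\le t]\lesssim t\,2^{(d-2)(2k-n)}\lesssim t\,2^{-\sqrt k}\,\BN_0[F^{\nu_C}].
\]
Second, by the Palm formula, time reversal and \eqref{eq:hit},
\[
\BN_0[F^{\nu_C};\text{leave }V_0(0)]\lesssim\int G(0,y)\,\nu_C(dy)\lesssim2^{-(d-2)k}\,\BN_0[F^{\nu_C}].
\]
Third, the triangle inequality gives $G(y,z)G(z,0)\lesssim G(0,y)(G(y,z)+G(z,0))$. So \eqref{eq:kac} and \eqref{eq:nuC} yield
\[
\BN_0[F^{\nu_C};F^{\pi_0}>T]\le T^{-1}\BN_0[F^{\nu_C}F^{\pi_0}]\le T^{-1}2^{O(\sqrt k)}\,\BN_0[F^{\nu_C}].
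\]
Hence, for large $k$, we have $\BN_0[F^{\nu_C};t<F\le T]\ge\frac12\BN_0[F^{\nu_C}]\ge2^{(d-2)(k-m)}$.

\textbf{Step 3: conclusion.} Since the cubes are disjoint, $\sum_CF^{\nu_C}\le F$. Summing over $C$, and using \eqref{eq:thetac} and the minimality of $m$ in \eqref{eq:m}, we get
\[
\BN_0[F;t<F\le T]\ge2^{(d-2)k-(\theta^2/2-2)m-O(\sqrt k)}=2^{(d-2-\kappa\theta_c)k+\theta_cZ_k(0)-O(\sqrt k)} .
\]
Suppose that $\p_t(0,0)<\infty$. By Lemma~\ref{lm:diag}(ii), the left-hand side is at most $T^2\p_t(0,0)=2^{O(\sqrt k)}$. Since $\kappa\theta_c\le d-2$, this forces $Z_k(0)\le O(\sqrt k)$ for all large $k$, which contradicts the law of the iterated logarithm. None of the almost sure events that we used depends on $t$.
\end{proof}

\appendix
\section{Proofs of the estimates on the field}\label{ap:field}
The cubes of generation $j$ split into $2^d$ \emph{parity classes}, according to the parities of their coordinates. Two cubes in the same class are at distance at least $2^{-j}$. By (Z2), the restrictions of $(Z_{j,n})_{n\ge j}$ to the cubes of one class are independent of each other and of $\FF_j$.

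\subsection{Proof of Lemma~\ref{lm:barrier}}
Let $\Gamma_j$ be the set of points of $D$ which lie in no high cube of generation at most $j$. Fix $\lambda,\eps>0$, and put $\sigma=\lambda g-\lambda^2/2-d$. We first show that, almost surely, uniformly in $D$, $L$ and $n\ge k$,
\begin{equation}\label{eq:barrier}
a_n:=M^\lambda_{n+1}(\Gamma_n)\lesssim(1+|L|)2^{-\lambda L}\sum_{j=k}^n2^{(\sigma+\eps)j}.
\end{equation}
Set $a_{k-1}=M_k^\lambda(\Gamma_k)$. Then $\E[a_j\mid\FF_j]=M_j^\lambda(\Gamma_j)\le a_{j-1}$ for $j\ge k$. The variable $a_j$ is the sum of $M_{j+1}^\lambda(C)$ over the cubes $C\subset\Gamma_j$ of generation $j$. By Lemma~\ref{lm:mod}, once $j$ exceeds a random constant which does not depend on $D$ or $L$, every term is at most
\[
b_j:=2^{-\lambda L+(\sigma+\eps/2)j}.
\]
Likewise, $a_{k-1}\lesssim b_k$.

Truncate the terms at $b_j$. Given $\FF_j$, they are independent within each parity class. For a sum $\Sigma$ of independent variables with values in $[0,b]$, and for $\eta\in(0,1]$, the Chernoff bound shows that $\Sigma>(1+\eta)\E[\Sigma]+bs/\eta$ has probability at most $e^{-s}$. We take $\eta=j^{-2}$ and $s=j^2+|L|$. The failure probabilities are summable over $j$, $k\le j$, $D\subset K$ and $L\in\Z$. So, almost surely, for all large $j$ and all $D$ and $L$,
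\[
a_j\le(1+j^{-2})a_{j-1}+2^dj^2(j^2+|L|)b_j .
\]
For bounded $j$, the barrier gives $a_j\lesssim2^{-\lambda L}$ directly. Since $\prod_j(1+j^{-2})<\infty$, iterating proves \eqref{eq:barrier}.

(i) Take $\lambda=\alpha$ and $\eps=\alpha\delta/2$, so that $\sigma=2-d-\alpha\delta$. We have $\E[M(\Gamma)\mid\FF_{n+1}]\le a_n$, and the left-hand side converges almost surely to $M(\Gamma)$. Therefore
\[
M(\Gamma)\lesssim(1+|L|)2^{-\alpha L-(d-2+\alpha\delta/2)k}.
\]
Applying this to a subcube $D'\subseteq D$ of generation $j$ gives the same bound for $M(\Gamma\cap D')$, with $j$ in place of $k$. Summing over dyadic annuli around an arbitrary point gives the bound on the potential.

(ii) The case $n=k$ is trivial. For $n>k$, take $\lambda=g$, so that $\sigma=g^2/2-d>0$. A maximal high cube of generation $n$ is contained in $\Gamma_{n-1}$. By Lemma~\ref{lm:mod}, its $M_n^g$-mass is at least $2^{-gL+\sigma n-o(n)}$. Comparing with \eqref{eq:barrier}, there are at most $(1+|L|)2^{\eps n+o(n)}$ such cubes, for every $\eps>0$.\qed

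\subsection{Proof of Lemma~\ref{lm:effective}}
Let $M'=\one_{[0,1)^d}M$. The set $\{GM'=\infty\}$ is polar, so it is $M'$-null. Hence, for a large constant $A'$, the event $M'(\{GM'\le A'\})\ge1/A'$ has positive probability. On this event, restrict $M'$ to the closed set $\{GM'\le A'\}$. By the maximum principle, the restriction has potential at most $A'$ everywhere. After multiplying it by a constant at most $1$, we may assume that its mass is $1/A'$.

Let $n'=n+\lceil\sqrt n\,\rceil$. A cube $C$ of generation $n$ contains at least $2^{d(\sqrt n-1)}$ cubes of generation $n'$ in one parity class. In each of them, independently, the above event occurs for the rescaled version of $M^{(n')}$ with a fixed positive probability. By the Borel--Cantelli lemma, for all large $n$ it occurs in at least one subcube of every $C\subset K$. That subcube carries a measure below $M^{(n')}$ with mass $2^{-dn'}/A'$ and potential at most $A'2^{-2n'}$. Multiply this measure by $2^{\alpha Z_{n'}-\alpha^2n'/2}$. By Lemma~\ref{lm:mod}, $Z_{n'}=Z(C)+O(n^{3/4})$ on $C$, and the claim follows from \eqref{eq:alpha}.\qed

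\subsection{Proof of Lemma~\ref{lm:profile}}
We first prove a version in the unit cube.

\begin{lemma}\label{lm:unit}
There are $c>0$ and $A'<\infty$ such that the following holds for all large $m$, with $w=\lceil A'\sqrt m\,\rceil$. For each profile of length $m$, with probability at least $1-\exp(-2^{\sqrt m})$, the cube $[0,1)^d$ contains at least $2^{I(m)-O(\sqrt m)}$ cubes $C$ of generation $m$ with
\[
|Z_{w,j}(x_C)-\psi(j)|\lesssim\sqrt m\quad\text{for }w\le j\le m,\qquad M^{(m)}(C)\ge c\,2^{-dm}.
\]
\end{lemma}
\begin{proof}
Choose $c$ so that $M([0,1)^d)\ge c$ has positive probability. Let $N$ be the number of cubes $C\subset[0,1)^d$ of generation $m$ such that $M^{(m)}(C)\ge c\,2^{-dm}$ and $|Z_j(x_C)-\psi(j)|\le\sqrt m$ for all $j\le m$. These two conditions are independent. A centred walk stays within $\sqrt m$ of the origin for $m$ steps with probability bounded below. Since $\psi$ has at most two pieces, the Cameron--Martin formula shows that the second condition has probability $2^{-\int_0^m\psi'^2/2+O(\sqrt m)}$. Thus $\E[N]=2^{I(m)+O(\sqrt m)}$.

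For a pair of cubes, let $j\in\{0,\dots,m\}$ be the smallest index such that their centres are at distance at least $2^{-j}$, with $j=m$ if the cubes coincide. There are $O(2^{dm+d(m-j)})$ pairs with a given $j$. By (Z2), the increments after time $j$ at the second centre are independent of the walk at the first. So both cubes are counted with probability at most $2^{-\int_0^m\psi'^2/2-\int_j^m\psi'^2/2+O(\sqrt m)}$. Since $I\ge0$,
\[
\E[N^2]\le\sum_{j=0}^m2^{2I(m)-I(j)+O(\sqrt m)}\le2^{2I(m)+O(\sqrt m)} .
\]
By the Paley--Zygmund inequality, $N\ge\E[N]/2$ with probability at least $2^{-O(\sqrt m)}$.

Apply this, with the profile $\psi|_{[0,m-w]}$, in each of the $2^{d(w-1)}$ cubes of generation $w$ in one parity class. These trials are independent. If $A'$ is large, they all fail with probability at most $\exp(-2^{\sqrt m})$. Shifting time by $w$ changes $\psi$ and $I$ by $O(\sqrt m)$.
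\end{proof}

To deduce Lemma~\ref{lm:profile}, round the slopes towards zero to multiples of $1/m$. This changes $\psi$ by at most $1$, does not decrease $I$, and leaves polynomially many profiles of length $m$. By (Z2), Lemma~\ref{lm:unit} applies in each cube $D$ of generation $n$. The failure probabilities are summable over $n$, $D\subset K$, $m\ge n^{3/4}$ and the rounded profiles. By Lemma~\ref{lm:mod}, the first $w$ generations contribute an error $O(\sqrt{w(n+w)})=O(m^{11/12})$. Replacing $x_C$ by $y\in\overline C$ contributes $O(\sqrt{n+m})=O(m^{2/3})$.\qed

\subsection{Proof of Lemma~\ref{lm:many}}
We may assume that $m$ is large. Apply Lemma~\ref{lm:unit} with $\psi(j)=\theta j$. By the Borell--TIS inequality and a union bound, outside an event of probability $2^{-\sqrt m}$ the following two bounds hold on $[0,1]^d$. First, $|Z_j|\lesssim\sqrt m$ for $j\le w$. Second, for $j\le m$, the oscillation of $Z_j$ on each cube of generation $j$ is $O(\sqrt m)$. We thus obtain
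\[
N\ge2^{(d-\theta^2/2)m-O(\sqrt m)}
\]
cubes, each of $M$-mass at least $\varrho:=2^{(\alpha(\theta-Q)-(d-2))m-O(\sqrt m)}$. For a suitable constant $A''$, all of them are contained in
\[
\mathcal U=\{y\in[0,1)^d:|Z_j(y)-\theta j|\le A''\sqrt m\ \text{ for all }j\le m\}.
\]
By \eqref{eq:alpha}, $N\varrho\ge2^{-(\theta-\alpha)^2m/2-O(\sqrt m)}$. Fix $p\in(0,1)$ with $p\alpha<Q-\alpha$. We claim that
\begin{equation}\label{eq:rooted}
\E\int_{\mathcal U}U^p\,dM\le2^{-(\theta-\alpha)^2m/2+p\alpha(\theta-Q)m+O(\sqrt m)} .
\end{equation}
Given \eqref{eq:rooted}, Markov's inequality shows that for $A_0$ large, with probability at least $1-2^{-\sqrt m}$, the set $\mathcal U\cap\{U>2^{\alpha(\theta-Q)m+A_0\sqrt m}\}$ has mass at most $\frac14$ of our lower bound on $N\varrho$. Then at least $N/2$ of the cubes have mass at least $\varrho/2$ outside this set, which proves the lemma.

To prove \eqref{eq:rooted}, let $\xi_i(y,z)$ be $\log2$ times the covariance of $Z_{i-1,i}(y)$ and $Z_{i-1,i}(z)$. It lies in $[0,1]$, equals $1$ at $z=y$, and vanishes if $|y-z|\ge2^{1-i}$. By the Cameron--Martin formula, weighting by $M(dy)$ shifts each $Z_{i-1,i}$ by $\alpha\xi_i(y,\cdot)$. We tilt further by $2^{(\theta-\alpha)Z_m(y)}$, which changes the shift to $\theta\xi_i(y,\cdot)$ for $i\le m$. On the event $y\in\mathcal U$, the density of this second tilt is $2^{(\theta-\alpha)^2m/2+O(\sqrt m)}$.

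At distance at least $2^{-j}$ from $y$, the total shift is at most $\theta(j\wedge m)+\alpha(j-m)_+$. Let $\mathcal E$ be the event that $|Z_j(y)|\le A''\sqrt m$ for all $j\le m$, and let $B_j=B(y,2^{1-j}\sqrt d)$. Splitting $U(y)$ over dyadic annuli and using subadditivity of $u\mapsto u^p$, we bound the left-hand side of \eqref{eq:rooted} by
\begin{equation}\label{eq:sum}
2^{-(\theta-\alpha)^2m/2+O(\sqrt m)}\sup_y\sum_{j\ge0}2^{p(d-2)j+p\alpha\theta(j\wedge m)+p\alpha^2(j-m)_+}\,\E\bigl[\one_{\mathcal E}M(B_j)^p\bigr].
\end{equation}
On $\mathcal E$, we have
\[
M(B_j)\le2^{\alpha Z_{j\wedge m,j}(y)+\alpha\operatorname{osc}_{B_j}Z_j-\alpha^2j/2+O(\sqrt m)}M^{(j)}(B_j).
\]
The last factor is independent of the others, and its $p$-th moment is $O(2^{-pdj})$ by Jensen's inequality. The oscillation has exponential moments which are bounded uniformly in $j$. So the Cauchy--Schwarz inequality gives
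\[
\E\bigl[\one_{\mathcal E}M(B_j)^p\bigr]\le2^{-p(d+\alpha^2/2)j+p^2\alpha^2(j-m)_++O(\sqrt m)} .
\]
The $j$-th term of the sum in \eqref{eq:sum} is therefore at most $2^{p\alpha(\theta-Q)(j\wedge m)-p\alpha(Q-\alpha-p\alpha)(j-m)_++O(\sqrt m)}$. Summing over $j$ proves \eqref{eq:rooted}.\qed

\begin{thebibliography}{MRVZ}
\small
\bibitem[Amb]{Amb} K.~Ambrose. Thick points of log-correlated Gaussian fields do not depend on the mollifier. arXiv:2609.08132.
\bibitem[AK]{AK} S.~Andres and N.~Kajino. Continuity and estimates of the Liouville heat kernel with applications to spectral dimensions. \emph{Probab. Theory Related Fields} 166 (2016).
\bibitem[BK]{BK} M.~T.~Barlow and T.~Kumagai. Transition density asymptotics for some diffusion processes with multi-fractal structures. \emph{Electron. J. Probab.} 6 (2001).
\bibitem[Ber]{Ber} N.~Berestycki. Diffusion in planar Liouville quantum gravity. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 51 (2015).
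\bibitem[BP]{BP} N.~Berestycki and E.~Powell. \emph{Gaussian free field and Liouville quantum gravity}. Cambridge Studies in Advanced Mathematics 220.
\bibitem[BW]{BW} N.~Berestycki and M.~D.~Wong. Weyl's law in Liouville quantum gravity. arXiv:2307.05407.
\bibitem[BG]{BG} F.~Bertacco and E.~Gwynne. Liouville Brownian motion and quantum cones in dimension $d>2$. arXiv:2501.15936.
\bibitem[DHKS]{DHKS} L.~Dello Schiavo, R.~Herry, E.~Kopfer and K.-T.~Sturm. Conformally invariant random fields, Liouville quantum gravity measures, and random Paneitz operators on Riemannian manifolds of even dimension. \emph{J. Lond. Math. Soc.} (2024).
\bibitem[FPY]{FPY} P.~Fitzsimmons, J.~Pitman and M.~Yor. Markovian bridges: construction, Palm interpretation, and splicing. In \emph{Seminar on Stochastic Processes, 1992}, 101--134. Birkh\"auser, 1993.
\bibitem[FOT]{FOT} M.~Fukushima, Y.~Oshima and M.~Takeda. \emph{Dirichlet forms and symmetric Markov processes}, 2nd edition. De Gruyter, 2011.
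\bibitem[GRV]{GRV} C.~Garban, R.~Rhodes and V.~Vargas. Liouville Brownian motion. \emph{Ann. Probab.} 44 (2016).
\bibitem[HKK]{HKK} B.~M.~Hambly, J.~Kigami and T.~Kumagai. Multifractal formalisms for the local spectral and walk dimensions. \emph{Math. Proc. Cambridge Philos. Soc.} 132 (2002).
\bibitem[HMP]{HMP} X.~Hu, J.~Miller and Y.~Peres. Thick points of the Gaussian free field. \emph{Ann. Probab.} 38 (2010).
\bibitem[KN]{KN} M.~Kesseb\"ohmer and A.~Niemann. Spectral dimensions of Krein--Feller operators in higher dimensions. arXiv:2202.05247.
\bibitem[KPX]{KPX} D.~Khoshnevisan, Y.~Peres and Y.~Xiao. Limsup random fractals. \emph{Electron. J. Probab.} 5 (2000).
\bibitem[Kig]{Kig} J.~Kigami. Time changes of the Brownian motion: Poincar\'e inequality, heat kernel estimate and protodistance. \emph{Mem. Amer. Math. Soc.} 259 (2019).
\bibitem[MRVZ]{MRVZ} P.~Maillard, R.~Rhodes, V.~Vargas and O.~Zeitouni. Liouville heat kernel: regularity and bounds. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 52 (2016).
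\bibitem[RV]{RV} R.~Rhodes and V.~Vargas. Spectral dimension of Liouville quantum gravity. \emph{Ann. Henri Poincar\'e} 15 (2014).
\bibitem[Sha]{Sha} A.~Shamov. On Gaussian multiplicative chaos. \emph{J. Funct. Anal.} 270 (2016).
\bibitem[Won]{Wong} M.~D.~Wong. Power variations of critical Gaussian multiplicative chaos and their spectral applications. arXiv:2609.35681.
\end{thebibliography}

\end{document}
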